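\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand\A{\mathcal A}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\dm{d_{\mathcal M}}
\newcommand\cell[1]{\langle #1\rangle}
\newcommand\meas[1]{\widehat{\delta_{#1}}}
\newcommand\head[1]{\medskip\noindent\textbf{#1}\ }
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title[Decay laws for coalescent particles]{Decay laws in cellular automata with coalescent particles: Universal and uncomputable regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cellular automata, particles, limit measures, Brownian motion, undecidability}

\begin{document}

\begin{abstract}
This article studies how fast a cellular automaton with coalescent particles organises a random configuration, when the collision rule is arbitrary.

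We first assume that there are two speeds and that a collision leaves at most one particle. For every such rule and every hidden Markov initial measure, we prove that the limit measure exists and that only two behaviours are possible. Either the convergence is exponential, or the densities decay as $t^{-1/2}$ and the space-time diagram has one universal Brownian scaling limit. This covers all one-sided captive automata. For those defined by a strongly connected tournament we compute the limit of every fully supported Bernoulli measure.

We then show that both assumptions are needed for such a classification. If collisions may leave several particles, every rational exponent in $(0,\frac12)$ occurs, the decay can be slower than any given computable rate, and the limit density can be uncomputable. With three speeds, it is undecidable whether moving particles persist.
\end{abstract}

\maketitle

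\section{Introduction}

A one-dimensional cellular automaton on a finite alphabet $\A$ is a map $F:\A^\Z\to\A^\Z$ that updates all cells by the same local rule. It commutes with the shift $\sigma(x)_i=x_{i+1}$. If the initial configuration has a $\sigma$-invariant law $\mu$, the configuration at time $t$ has law $F^t_*\mu$. For many simple rules one sees regular regions grow with time. Their boundaries travel like particles and become rarer as they collide.

Hellouin de Menibus and Sablik \cite{HS17} gave a general account of this phenomenon. They call a system of particles \emph{coalescent} if particles cannot cross and every interaction reduces their number. They prove that, under any ergodic measure, particles of at most one speed persist. That theorem gives neither a rate nor the limit measure. To obtain these they turn to the \emph{gliders} automata, where two kinds of particles annihilate in pairs and the dynamics is coded by a random walk. Their article ends by asking what happens with more particles or other interactions, for which no substitute for this walk was available.

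The question already arises in the family that motivated them, the \emph{captive} automata of Theyssier \cite{The04}, in which a cell always copies a state from its neighbourhood. Even with a two-cell neighbourhood, colliding boundaries may merge instead of annihilating, and the boundary they form may go in either direction.

Earlier quantitative results concern particular collision rules. The $t^{-1/2}$ law for two-speed annihilation is due to Elskens and Frisch \cite{EF85}, its Brownian description to Belitsky and Ferrari \cite{BF95}, and the law of entry times to K\r{u}rka, Formenti and Dennunzio \cite{KFD}. Fisch \cite{Fis92} treated the $3$-state cyclic automaton, whose limit measure was found by Hellouin de Menibus and Le Borgne \cite{HL21}. Lyu and Sivakoff \cite{LS19} obtained sharp asymptotics when the walk is an additive functional of a Markov chain. Ermakov, T\'oth and Werner \cite{ETW98} and Blythe, Evans and Kafri \cite{BEK00} solved coalescing models with one kind of particle per speed and random outcomes. For annihilation with three speeds, Haslegrave, Sidoravicius and Tournier \cite{HST21} established a phase transition with critical exponent $2/3$.

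We answer the question of \cite{HS17} in two parts.

\head{The universal regime.} Section~\ref{sec:two} treats all automata with two speeds in which a collision leaves at most one particle. The number of kinds of particles and the collision rule are arbitrary, and no conservation law is assumed. For every hidden Markov initial measure we prove the following.
\begin{itemize}
\item The limit measure exists. It is approached either exponentially fast or at the exact order $t^{-1/2}$ (Theorem~\ref{thm:dicho}).
\item In the second case the space-time diagram has the same Brownian scaling limit, and the same entry times, as that of the gliders (Theorem~\ref{thm:brown}).
\end{itemize}
Section~\ref{sec:ex} applies these results to one-sided captive automata, and extends the theorem of \cite{HL21} to all strongly connected tournaments.

The collision histories form a multi-type branching process. Such context-free structures allow in general infinitely many critical exponents, giving tails $t^{-1/2},t^{-1/4},t^{-1/8},\dots$ \cite{BD15,BKKV15}. Our main observation is that here only the first can occur, because a long history contains copies of all the short ones (Lemma~\ref{lem:key}). We then observe a single type of vertex, a device used by Miermont \cite{Mie08}. This produces the missing random walk, which is not a local function of the configuration. The passage from this walk to the whole diagram uses the fact that Brownian excursions leave no room for further non-crossing arcs, an idea we take from Curien and Kortchemski \cite{CK14}.

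\head{The uncomputable regime.} Section~\ref{sec:wild} shows that the classification stops there. If collisions may leave several particles, the decay can have any rational exponent in $(0,\frac12)$ or be arbitrarily slow, and the limit density can be uncomputable (Theorem~\ref{thm:slow}). So coalescence alone implies no rate of convergence. If instead a third speed is allowed, the persistence of moving particles is undecidable (Theorem~\ref{thm:undec}). General cellular automata are known to reach uncomputable limits \cite{HS18}. The difficulty here is that every step of a computation must destroy a particle.

\section{Two speeds and one offspring: universal results}\label{sec:two}

\subsection{Collision automata}

\begin{definition}[Collision automaton]
Let $\A=S\sqcup M\sqcup C$ be a finite alphabet of \emph{static particles}, \emph{moving particles} and \emph{colours}, with $C\ne\emptyset$. Let $*:S\times M\to\A$ and $\kappa:M\to C$ be arbitrary maps. The associated \emph{collision automaton} is $G(x)_i=g(x_i,x_{i+1})$, where
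\[g(a,b)=\begin{cases}a*b&\text{if }a\in S,\ b\in M,\\ b&\text{if }a\notin S,\ b\in M,\\ \kappa(a)&\text{if }a\in M,\ b\notin M,\\ a&\text{if }a\notin M,\ b\notin M.\end{cases}\]
\end{definition}

A moving particle goes left and leaves a colour behind it. When it reaches a static particle, the two are replaced by a particle of either kind or by a colour. The choice of speeds $-1$ and $0$ is no restriction. Indeed $\sigma^{-v_+}\circ G^{v_+-v_-}$ has speeds $v_-<v_+$, and acts on $\sigma$-invariant measures as a power of $G$.

\begin{definition}[Hidden Markov measure]
Let $(q_i)_{i\in\Z}$ be a stationary irreducible Markov chain on a finite set $Q$, with transition matrix $P$ and stationary law $\pi$. Let $h:Q\to\A$. The law $\mu$ of $x=(h(q_i))_{i\in\Z}$ is a \emph{hidden Markov measure}. It is \emph{rational} if $P$ has rational entries.
\end{definition}

This class contains the Bernoulli measures, the ergodic Markov measures of any order, and their images under local maps. We put
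\[\rho_S(t)=\PP(G^t(x)_0\in S),\qquad \rho_M(t)=\PP(G^t(x)_0\in M).\]
These densities are nonincreasing, with limits $\rho_S(\infty)$ and $\rho_M(\infty)$. As in \cite{HS17}, we use the distance
\[\dm(\mu,\nu)=\sum_n2^{-n}\max_{u\in\A^n}|\mu([u])-\nu([u])|.\]
We write $\meas c$ for the Dirac mass on the constant configuration $c$. A sequence is \emph{exponentially small} if it is $O(e^{-\eta t})$ for some $\eta>0$.

\subsection{Main results}

\begin{theorem}[Dichotomy]\label{thm:dicho}
Let $G$ be a collision automaton and $\mu$ a hidden Markov measure. Then $G^t_*\mu$ converges to a measure $\mu_\infty$, and exactly one of the following holds.
\begin{description}
\item[Exponential case] One of $\rho_S,\rho_M$ is exponentially small, and so is $\dm(G^t_*\mu,\mu_\infty)$.
\item[Critical case] There are $c_S,c_M>0$ such that $\rho_S(t)\sim c_St^{-1/2}$ and $\rho_M(t)\sim c_Mt^{-1/2}$. Moreover $\mu_\infty=\sum_{c\in C}m_c\meas c$ for some weights $m_c$, and $\dm(G^t_*\mu,\mu_\infty)\asymp t^{-1/2}$.
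\end{description}
For rational $\mu$, the weights $m_c$ are algebraic numbers, and an algorithm decides which case holds and whether static or moving particles persist.
\end{theorem}

It is convenient to index a cell of the space-time diagram by the interval on which it depends. For $i\le j$ we write
\[\cell{i,j}=G^{j-i}(x)_i,\]
which is a function of $x_i,\dots,x_j$. Let $\mathbb H=\{(s,u)\in\mathbb R^2:s<u\}$ and
\[\mathcal S_n=\{(\tfrac in,\tfrac jn)\in\mathbb H:\cell{i,j}\in S\},\qquad \mathcal M_n=\{(\tfrac in,\tfrac jn)\in\mathbb H:\cell{i,j}\in M\}.\]
Closed subsets of $\mathbb H$ carry the Fell topology. In it, a sequence of sets converges when its upper and lower limits coincide. The \emph{entry time} after time $n$ is $T_n=\min\{k\ge0:G^{n+k}(x)_0\in M\}$.

\begin{theorem}[Universal scaling limit]\label{thm:brown}
In the critical case, $(\mathcal S_n,\mathcal M_n)$ converges in law to $(\mathcal S,\mathcal M)$, where $B$ is a two-sided Brownian motion and
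\[\mathcal S=\Big\{(s,u)\in\mathbb H:B_s=\min_{[s,u]}B\Big\},\qquad\mathcal M=\Big\{(s,u)\in\mathbb H:B_u=\min_{[s,u]}B\Big\}.\]
Furthermore $\PP(T_n\le\alpha n)\to\frac2\pi\arctan\sqrt\alpha$ for every $\alpha>0$.
\end{theorem}

\subsection{Excursions and branching processes}

For $i<j$ we have $\cell{i,j}=g(\cell{i,j-1},\cell{i+1,j})$, and therefore
\begin{equation}\label{eq:lines}
\cell{i,j}\in S\Rightarrow\cell{i,j-1}\in S,\qquad\cell{i,j}\in M\Rightarrow\cell{i+1,j}\in M.
\end{equation}
Let $d(i)=\min\{j\ge i:\cell{i,j}\notin S\}$, possibly infinite. Then $\cell{i,j}\in S$ exactly when $j<d(i)$. We call $[i,d(i)]$ the \emph{excursion} of $i$. If it is finite, its \emph{outcome} is $\omega(i)=\cell{i,d(i)}$. A static particle only disappears in a collision, so \eqref{eq:lines} gives
\begin{equation}\label{eq:killer}
\cell{i',d(i)}\in M\quad\text{whenever }i<i'\le d(i)<\infty.
\end{equation}
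The \emph{tiling from $a$} consists of the excursions of $a_1=a$ and of $a_{k+1}=d(a_k)+1$. It stops at the first infinite tile, if there is one.

\begin{lemma}\label{lem:comb}
Let $(a_k)$ be the tiling from $i+1$.
\begin{enumerate}
\item If $i<i'\le d(i)$, then $d(i')\le d(i)$.
\item $\cell{i+1,j}\in M$ if and only if $j=d(a_k)$ and $\omega(a_k)\in M$ for some $k$. In that case $\cell{i+1,j}=\omega(a_k)$.
\item Let $b=\cell{i,a_k-1}$ and $c\in C$. Then $\cell{i,j}=g(b,c)$ for $a_k\le j<d(a_k)$. If $d(a_k)<\infty$, then $\cell{i,d(a_k)}=g(b,\omega(a_k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from \eqref{eq:killer}. For (2), let $a_k\le j\le d(a_k)$. By (1), every site $i'\in[i+1,a_k)$ has $d(i')\le j-1$, so a moving particle at $\cell{i'+1,j}$ reaches $\cell{i',j}$ unchanged. Hence $\cell{i+1,j}\in M$ if and only if $\cell{a_k,j}\in M$, and then they are equal. It remains to note that $\cell{a_k,j}\in S$ for $j<d(a_k)$.

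Point (3) follows from (2), because $g(b,b')$ is the same for all $b'\notin M$ and $g(g(b,c),b')=g(b,b')$ for all $b,b'$.
\end{proof}

Thus a finite excursion $[i,d(i)]$ consists of $i$ followed by the first $r\ge0$ tiles from $i+1$. We call $a_1,\dots,a_r$ the \emph{children} of $i$. This makes the excursion a plane tree with one vertex per site, in which depth-first order is the order of $\Z$.

The \emph{type} of a finite excursion is $\theta(i)=(q_i,q_{d(i)},\omega(i))$. We write types as $\theta=(\theta^-,\theta^+,\theta^\circ)$, and let $\Theta$ be the set of those with positive probability. Put
\[y_\theta(z)=\E\big[z^{d(0)+1};\ d(0)<\infty,\ \theta(0)=\theta\ \big|\ q_0=\theta^-\big].\]
Given $\theta$ and a sequence of types $(\theta_1,\dots,\theta_r)$, set $b_0=h(\theta^-)$, $b_k=g(b_{k-1},\theta_k^\circ)$ and $\theta_0^+=\theta^-$. The sequence is \emph{admissible} for $\theta$ if $b_0,\dots,b_{r-1}\in S$, $b_r=\theta^\circ$ and $\theta_r^+=\theta^+$. Each $d(i)$ is a stopping time for $(q_j)_{j\ge i}$. So Lemma~\ref{lem:comb} and the strong Markov property give
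\begin{equation}\label{eq:system}
y_\theta(z)=z\sum_{\text{admissible}}\ \prod_{k=1}^rP(\theta_{k-1}^+,\theta_k^-)\,y_{\theta_k}(z).
\end{equation}

The same decomposition shows that, given $\theta(0)=\theta$, the typed tree of $0$ is an almost surely finite multi-type Galton--Watson tree. We call it a \emph{$\theta$-tree}. Its offspring law is given by the terms of \eqref{eq:system} at $z=1$, divided by $y_\theta(1)$.

The pair $(b_k,\theta_k^+)$ takes finitely many values. Hence the sum in \eqref{eq:system} is a rational function of the $y_{\theta'}$. Also, the number of children is the absorption time of a finite Markov chain, conditioned on how it is absorbed, so it has an exponential moment.

Call a type $\theta$ \emph{light} if the size of a $\theta$-tree has an exponential moment, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:key}
Let $\theta$ be heavy and $\theta'\in\Theta$. With positive probability, the root of a $\theta$-tree has a strict descendant of type $\theta'$.
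\end{lemma}

\begin{proof}
Fix a word $w$ on $Q$ which has positive probability and forms an excursion of type $\theta'$. By irreducibility, the probability that $q_1\cdots q_n$ avoids $w$ is exponentially small. Since $\theta$ is heavy, with positive probability $\theta(0)=\theta$ and $w$ occurs on an interval $[i,j]\subset[1,d(0)]$. The cells $\cell{i,j'}$ with $j'\le j$ depend only on $w$. So $[i,j]$ is the excursion of $i$, and its type is $\theta'$.
\end{proof}

Suppose that a heavy type exists, and fix one, $\theta$. In a $\theta'$-tree, cut off the subtrees rooted at those strict descendants of the root that are the first of type $\theta$ on their branch. Let $N_{\theta'}$ be the number of these subtrees and $L_{\theta'}\ge1$ the number of remaining vertices. Put $\Psi_{\theta'}(z,y)=\E[z^{L_{\theta'}}y^{N_{\theta'}}]$, and drop the subscript when $\theta'=\theta$. By the branching property, $Z(z)=y_\theta(z)/y_\theta(1)$ satisfies
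\begin{equation}\label{eq:single}
Z=\Psi(z,Z),\qquad y_{\theta'}(z)=y_{\theta'}(1)\,\Psi_{\theta'}(z,Z).
\end{equation}

\begin{lemma}\label{lem:crit}
All the variables $L_{\theta'}$ and $N_{\theta'}$ have exponential moments. Moreover $\E N=1$ and $0<\operatorname{Var}N<\infty$.
\end{lemma}

\begin{proof}
Consider the mean offspring matrix. A light type has only light descendants and a finite expected size, so the block of light types has spectral radius less than $1$. By Lemma~\ref{lem:key} the block of heavy types is irreducible. Its spectral radius is at most $1$, since the trees are finite \cite[Chapter II]{Har63}. By the Perron--Frobenius theorem, it drops strictly when $\theta$ is removed.

The process in which vertices of type $\theta$ are made childless is therefore subcritical. Its offspring numbers have exponential moments, so its total progeny has one too, by the implicit function theorem applied to its generating function. This proves the first claim.

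The vertices of type $\theta$ in a $\theta$-tree form a finite single-type Galton--Watson tree with offspring law $N$. Hence $\E N\le1$ and $\PP(N=1)<1$. If $\E N<1$, the implicit function theorem applied to \eqref{eq:single} shows that $Z$ is analytic at $1$. Having nonnegative coefficients, $Z$ then has radius of convergence greater than $1$, and $\theta$ is light. This is a contradiction.
\end{proof}

\subsection{Particle density}

\begin{proposition}\label{prop:density}
Either one of $\rho_S,\rho_M$ is exponentially small, or both are equivalent to positive multiples of $t^{-1/2}$.
\end{proposition}

\begin{proof}
We have $\rho_S(t)-\rho_S(\infty)=\PP(t<d(0)<\infty)$, which is exponentially small if all types are light. Otherwise, expanding \eqref{eq:single} at $(1,1)$ with Lemma~\ref{lem:crit} gives, as $z\uparrow1$,
\[1-Z\sim\sqrt{\frac{2\,\E L}{\operatorname{Var}N}(1-z)},\qquad 1-\Psi_{\theta'}(z,Z)=\E[N_{\theta'}](1-Z)+O(1-z).\]
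Summing over types, $\E[1-z^{d(0)+1};d(0)<\infty]\sim c\sqrt{1-z}$ with $c>0$. The Tauberian theorem for monotone sequences \cite[XIII.5, Theorem 5]{Fel71} then shows:
\begin{equation}\label{eq:alt}
\rho_S(t)-\rho_S(\infty)\text{ is exponentially small, or equivalent to }c't^{-1/2}\text{ with }c'>0.
\end{equation}

Identify all the colours, which does not affect the particles. The rule then keeps the same form when space is reversed and $S$ and $M$ are exchanged. The reversed chain is again irreducible. By this \emph{mirror symmetry}, \eqref{eq:alt} also holds for $\rho_M$.

Suppose that $\rho_S(\infty)>0$. By ergodicity, almost surely some $i\ge0$ has $d(i)=\infty$. By Lemma~\ref{lem:comb}(1), the tiling from $0$ then stops. The hidden states at the starts of its tiles form a finite Markov chain which is almost surely killed, so the number of tiles has finite mean. By Lemma~\ref{lem:comb}(2), $\sum_t\rho_M(t)<\infty$. By \eqref{eq:alt} for $\rho_M$, this density is exponentially small. Symmetrically, $\rho_M(\infty)>0$ forces $\rho_S$ to be exponentially small. If both limits vanish, \eqref{eq:alt} concludes the proof.
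\end{proof}

The second alternative is the critical case. In it all excursions are finite and a heavy type exists.

\subsection{Random walk and Brownian motion}

Assume the critical case and fix a heavy type $\theta$. Let $i_0<i_1<\cdots$ be the nonnegative sites of type $\theta$. By the ergodic theorem, $i_k/k$ converges almost surely to a constant $\lambda\in(0,\infty)$. Let $N_k$ be the number of strict descendants of $i_k$ that are the first of type $\theta$ on their branch. Put
\[W_k=\sum_{l<k}(N_l-1).\]

\begin{lemma}\label{lem:walk}
The process $W$ is a centred random walk with independent steps of positive finite variance. For $k\le l$, we have $i_l\le d(i_k)$ if and only if $W_k=\min_{[k,l]}W$.
\end{lemma}

\begin{proof}
Given their types, the tiles from $0$ are independent Galton--Watson trees. By the branching property, their maximal subtrees with a root of type $\theta$ are independent $\theta$-trees. So the sites $i_k$ form a single-type Galton--Watson forest with offspring law $N$, listed in depth-first order, and $W$ is its \L ukasiewicz path. The steps of this path are independent copies of $N-1$. Vertex $l$ descends from vertex $k$ exactly when $W_k=\min_{[k,l]}W$ \cite[Section 1]{LG05}. Lemma~\ref{lem:crit} gives the mean and the variance.
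\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brown}]
Fix $0<r<R$. Apply Lemma~\ref{lem:walk} from the site $-\lfloor Rn\rfloor$ instead of $0$, and give the index $k$ the \emph{position} $-R+k\lambda/n$. By the theorems of Donsker and Skorokhod, we can couple the systems for different $n$ so that, almost surely and locally uniformly:
\begin{itemize}
\item the rescaled walk converges to a Brownian motion $B$ on $[-R,\infty)$;
\item the difference between $i_k/n$ and the position of $k$ tends to $0$.
\end{itemize}
We work on the event $\min_{[-R,-r]}B<\min_{[-r,r]}B$, whose probability tends to $1$ as $R\to\infty$. It ensures that the intervals used below start after $-R$.

Call $[s',u']$ an \emph{arch} at level $\ell$ if $B_{s'}=B_{u'}=\ell$, $B>\ell$ on $(s',u')$, and $\ell$ is not one of the countably many values of local minima of $B$. We claim that \emph{every arch is a limit of rescaled excursions} $[i'/n,d(i')/n]$.

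Indeed, fix $v\in(s',u')$, and let $k$ minimise $W$ among the indices with position in $[s',v]$. The position of $k$ tends to $s'$, and the rescaled value of $W_k$ tends to $\ell$. Let $l>k$ be the first index with $W_l<W_k$. Its position tends to $u'$, because $B>\ell$ on $[v,u')$ and $B$ goes below $\ell$ just after $u'$. Lemma~\ref{lem:walk} gives $i_{l-1}\le d(i_k)<i_l$, which proves the claim.

Now let $-r<s<u<r$ and $m=\min_{[s,u]}B$.

\emph{Upper limits.} If $B_s>m$, a level between the two gives an arch with $s'<s<u'<u$. Let $[i',d(i')]$ approximate it. For large $n$, every $(i/n,j/n)$ near $(s,u)$ satisfies $i'<i\le d(i')<j$. Then $d(i)<j$ by Lemma~\ref{lem:comb}(1). So a neighbourhood of $(s,u)$ eventually misses $\mathcal S_n$.

If $B_u>m$, there is an arch with $s<s'<u<u'$. Now $i<i'\le j<d(i')$, so $\cell{i',j}\in S$. By \eqref{eq:lines}, $\cell{i,j}\notin M$. So a neighbourhood of $(s,u)$ eventually misses $\mathcal M_n$.

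\emph{Lower limits.} Suppose $B_s=m$. If $B$ takes values below $m$ arbitrarily close to the left of $s$, take the arches containing $[s,u]$ at levels increasing to $m$. Otherwise $s$ is a local minimum. Local minima have distinct values, so $B>m$ on $(s,u)$, and we take the arches containing $\frac{s+u}2$ at levels decreasing to $m$. In both cases $s'\to s$ and $\liminf u'\ge u$. Since $\cell{i',j}\in S$ for $i'\le j<d(i')$, the point $(s,u)$ is a limit of points of $\mathcal S_n$.

If $B_u=m$, the symmetric choice gives arches with $u'\to u$ and $\limsup s'\le s$. By \eqref{eq:killer}, $(s,u)$ is a limit of points of $\mathcal M_n$. Letting $R\to\infty$ and then $r\to\infty$ proves the convergence in law.

\emph{Entry times.} Take $r>1+\alpha$. If $\min_{[1,1+\alpha]}B<\min_{[0,1]}B$, there is an arch with $s'<0$ and $1<u'<1+\alpha$. By \eqref{eq:killer}, $T_n\le\alpha n$ for large $n$. Under the opposite inequality, there is an arch with $0<s'<1$ and $u'>1+\alpha$. Then \eqref{eq:lines} gives $T_n>\alpha n$ for large $n$. By the arcsine law for the position of the minimum on $[0,1+\alpha]$, the first event has probability $\frac2\pi\arcsin\sqrt{\alpha/(1+\alpha)}=\frac2\pi\arctan\sqrt\alpha$.
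\end{proof}

\subsection{Limit measure and rate of convergence}

A cell changes only if it, or its right neighbour, holds a moving particle. Hence
\begin{equation}\label{eq:static}
\PP\big(G^{t+1}(x)_0\ne G^t(x)_0\big)\le2\rho_M(t).
\end{equation}
The next lemma compares $G$ with the shift instead of the identity.

\begin{lemma}\label{lem:shift}
The probability $\PP(G^{t+1}(x)_0\ne G^t(x)_1)$ is exponentially small if $\rho_M(\infty)>0$. It is $O(t^{-1/2})$ in the critical case.
\end{lemma}

\begin{proof}
Let $J$ be the first $j>d(0)$ with $\cell{0,j}\in M$. Then $\cell{0,J}=\cell{1,J}$. Since $g(a,g(a,b))=g(a,b)$ for $a\notin S$, induction gives $\cell{0,j}=\cell{1,j}$ for all $j\ge J$. So it suffices to bound the tail of $J$.

In both cases all excursions are finite, and almost surely infinitely many moving particles enter the cell $0$. This follows from ergodicity if $\rho_M(\infty)>0$, and from the law of entry times in the critical case. So $J$ is the end of a tile from $0$, whose rank $\nu$ is an almost surely finite hitting time for the finite Markov chain of tile types. Thus $\nu$ has an exponential moment.

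Given the types, the tiles are independent and their lengths have tails $O(\rho_S(t))$. If $\rho_M(\infty)>0$, these tails are exponentially small, and so is that of $J$. In the critical case, a union bound gives $\PP(J>t)=O(\E[\nu^{3/2}]\,t^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dicho}]
\emph{Exponential case.} If $\rho_M$ is exponentially small, so is $\dm(G^t_*\mu,G^{t+1}_*\mu)$, by \eqref{eq:static}. Otherwise $\rho_S$ is exponentially small. Since $\rho_M(t)-\rho_M(t+1)\le\rho_S(t)$, we must have $\rho_M(\infty)>0$. Lemma~\ref{lem:shift} and $\sigma$-invariance then give the same conclusion. Summing over $t$ proves exponential convergence.

\emph{Critical case.} By \eqref{eq:static} and Lemma~\ref{lem:shift}, two adjacent cells differ at time $t$ with probability $O(t^{-1/2})$. It therefore suffices to show, for $c\in C$, that $m_c(t)=\PP(\cell{0,t}=c)$ equals $m_c+O(t^{-1/2})$. The matching lower bound on the distance comes from $\rho_S$.

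Cut $[1,t]$ into complete tiles, possibly followed by an incomplete one. By Lemma~\ref{lem:comb}(3), $\cell{0,t}$ is computed from $x_0$ and the types of the complete tiles by a finite automaton, with one further step if there is an incomplete tile. An incomplete tile starting in state $q$ has generating function $(z-\sum_{\theta^-=q}y_\theta(z))/(1-z)$. Hence $H_c(z)=\sum_tm_c(t)z^t$ is a rational function of $z$ and the $y_\theta(z)$.

Let $|\zeta|=1$. We claim that near $\zeta$ the function $Z$ is analytic in $(1-z/\zeta)^{1/2}$. By Lemma~\ref{lem:crit}, $\Psi$ is analytic near the closed unit bidisc. If $\partial_y\Psi(\zeta,Z(\zeta))\ne1$, the implicit function theorem applies. Otherwise
\[\E\big[N\zeta^LZ(\zeta)^{N-1}\big]=1=\E N,\]
which forces $\zeta^LZ(\zeta)^{N-1}=1$ almost surely on $\{N\ge1\}$. As $\PP(N\ge2)>0$, we get $Z(\zeta)\neq0$ and $\partial_y^2\Psi(\zeta,Z(\zeta))=\E[N(N-1)]/Z(\zeta)\ne0$. By Weierstrass preparation, $Z$ is a root of a monic quadratic with coefficients analytic at $\zeta$. This proves the claim.

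By \eqref{eq:single}, $H_c$ is then meromorphic in $(1-z/\zeta)^{1/2}$. The pole has order at most $2$, because $|H_c(z)|\le1/(1-|z|)$. In particular $H_c$ has finitely many singularities on the unit circle. Singularity analysis \cite[Theorem VI.5]{FS09} gives
\[m_c(t)=\sum_\zeta a_\zeta\zeta^{-t}+O(t^{-1/2}).\]
By \eqref{eq:static}, $m_c(t+1)-m_c(t)\to0$, so $a_\zeta=0$ for $\zeta\ne1$.

\emph{Rational measures.} The system \eqref{eq:system} has the form $y=z\Phi(y)$, with $\Phi$ rational over $\mathbb Q$ and regular at $0$. Its Jacobian is invertible at $z=0$. So the $y_\theta$ and $H_c$ are algebraic over $\mathbb Q(z)$, and $m_c=\lim_{z\uparrow1}(1-z)H_c(z)$ is algebraic.

Introducing unknowns for the partial sums turns \eqref{eq:system} into a polynomial system with nonnegative coefficients. For $z>0$, $y(z)$ is its least nonnegative solution. The exponential case holds exactly when all types are light, that is, when $y(z)$ is finite for some $z>1$. Also $\rho_S(\infty)=1-\sum_\theta\pi(\theta^-)y_\theta(1)$. As in \cite{EY09}, these questions are decided by Tarski's algorithm for the first-order theory of the reals. Mirror symmetry handles $\rho_M(\infty)$.
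\end{proof}

\subsection{Examples}\label{sec:ex}

\subsubsection{Gliders automata}
Take $S=\{+1\}$, $M=\{-1\}$, $C=\{0\}$ and $(+1)*(-1)=0$. For hidden Markov measures, Theorem~\ref{thm:dicho} replaces the upper bound $O(t^{-1/4+\varepsilon})$ of \cite{HS17} on the rate of convergence by the exact order. It requires no assumption on the asymptotic variance.

\subsubsection{One-sided captive automata}
Let $F(x)_i=f(x_i,x_{i+1})$ with $f(a,b)\in\{a,b\}$. Recode $x$ by the pairs $(x_i,x_{i+1})$. The pairs $(a,a)$ are the colours. A pair $(a,b)$ with $a\ne b$ is static if $f(a,b)=a$, and moving otherwise. Then $F$ acts as a collision automaton, with
\[(a,b)*(b,c)=(a,c),\qquad\kappa(a,b)=(b,b).\]
Such collisions need not annihilate. For $f=\max$, the particles $(2,0)$ and $(0,1)$ merge into $(2,1)$. So the map onto the gliders proposed in \cite{HS17} is not a factor map in general.

\begin{corollary}
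For every one-sided captive automaton $F$ and every hidden Markov measure $\mu$, the sequence $F^t_*\mu$ converges. Either it converges exponentially fast, or the density of interfaces is equivalent to $ct^{-1/2}$ with $c>0$. In the second case the limit is carried by constant configurations, and Theorem~\ref{thm:brown} applies.
\end{corollary}

\subsubsection{Tournaments}
Suppose moreover that $f(a,b)=f(b,a)$, and say that $a$ \emph{beats} $b$ if $f(a,b)=a\ne b$. This defines a tournament on the colours. Set $R_{ab}=1$ if $a$ beats $b$, $R_{ab}=0$ if $b$ beats $a$, and $R_{aa}=\frac12$.

\begin{proposition}
Let $\mu$ be a Bernoulli measure with positive parameters $(p_a)$, and let $r_a=\sqrt{p_a}$.
\begin{enumerate}
\item The critical case holds if and only if no colour beats all the others.
\item Suppose that the tournament is strongly connected, with at least three colours. The equations
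\[K_{ab}=R_{ab}\big(r_ar_b+(KK^{\mathsf T})_{ab}\big)\]
have a least nonnegative solution $K$, whose Perron eigenvalue is $1$. If $\beta$ is its Perron eigenvector of Euclidean norm $1$, then $F^t_*\mu\to\sum_c\beta_c^2\,\meas c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $[\![i,j]\!]=F^{j-i}(x)_i$. If $c$ beats all other colours, then $[\![i,j]\!]=c$ as soon as $c$ occurs in $x_i\cdots x_j$, so convergence is exponential.

Conversely, assume the exponential case. By symmetry $\rho_S=\rho_M$, so both are exponentially small. Every cell then has a final colour, and neighbours have the same one. By ergodicity this is a deterministic colour $c$. Only finitely many tiles from $0$ have a moving outcome. By Lemma~\ref{lem:comb}(2), the first cell of any later tile never changes colour. By stationarity, the event $\{[\![1,j]\!]=c\text{ for all }j\ge1\}$ has positive probability. So does its mirror image on the negative sites, which is independent of it.

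If some $c'$ beats $c$, these two events and $x_0=c'$ give $[\![0,j]\!]=c'$ for all $j$, by induction. This contradicts the definition of $c$.

(2) Let a site beat another if its colour does, breaking each tie by an independent fair coin. In a finite increasing list of sites, an interior site may be \emph{deleted} if both its neighbours beat it. Two such sites are never adjacent, so deletions commute. Hence the final list, and the neighbours by which each site is deleted, do not depend on the order of deletions. The final list has a unique \emph{summit}, such that every other site is beaten by its neighbour on the side of the summit. Removing an end site beaten by its neighbour does not change the summit either.

Run the automaton on the list $0,\dots,t$, copying sites instead of colours. From one row to the next, the list of sites present changes only by these two operations. So $[\![0,t]\!]$ is the colour of the summit.

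Let $X_{ab}(z)=\sum_nz^nx_{ab}(n)$, where $x_{ab}(n)$ is the probability that $n$ sites lying between end sites of colours $a$ and $b$ are all deleted. By reflection $X_{ab}=X_{ba}$. Splitting at the site deleted last gives
\[X_{ab}=1+z\sum_cX_{ac}R_{ac}\,p_c\,R_{bc}X_{bc}.\]
So the matrix $K_{ab}(z)=z\,r_ar_bR_{ab}X_{ab}(z)$ is the least nonnegative solution of $K_{ab}=R_{ab}(zr_ar_b+(KK^{\mathsf T})_{ab})$. Adding the transposed equation gives a factorisation of Wiener--Hopf type:
\begin{equation}\label{eq:WH}
(I-K(z))(I-K(z))^{\mathsf T}=I-z\,rr^{\mathsf T}.
\end{equation}
In particular $K=K(1)$ is finite.

Summing over the two halves of the final list, we get
\[\sum_t\PP([\![0,t]\!]=c)z^t=w_c(z)^2,\qquad\text{where }w(z)=\sum_{k\ge0}K(z)^kr.\]
By Theorem~\ref{thm:dicho} and Abel's theorem, $\sqrt{1-z}\,w(z)$ tends to the unit vector $\beta=(\sqrt{m_c})_c$ as $z\uparrow1$. Since $(I-K(z))w(z)=r$, we have $K\beta=\beta$. Strong connectivity makes $K$ irreducible, so $\beta$ is its Perron eigenvector.
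\end{proof}

For example, let $a$ beat $a-1$ in $\Z/3\Z$. Row $a$ of $I-K$ has an entry $u_a$ in column $a$ and an entry $-v_a$ in column $a-1$. Equation~\eqref{eq:WH} gives $v_{a+1}u_a=r_ar_{a+1}$. It also gives $(I-K)^{\mathsf T}r=0$, that is, $u_ar_a=v_{a+1}r_{a+1}$. Hence $u_a=r_{a+1}$, $v_a=r_{a-1}$ and $\beta_a^2=p_{a-1}$. This is the theorem of \cite{HL21}: each colour inherits the initial density of its prey.

\section{More offspring or more speeds: uncomputability results}\label{sec:wild}

The formalism of \cite{HS17} allows a background to compute freely behind the particles. We rule this out, so that the examples below depend on collisions alone.

\begin{definition}[Ballistic coalescent automaton]
A cellular automaton is \emph{ballistic coalescent} if its alphabet consists of an empty symbol $0$ and of particles, each with an integer speed, and each step has the following form. Some disjoint groups of consecutive particles, of bounded diameter, are replaced by strictly fewer nearby particles. All other particles advance by their speed, unchanged. The left-to-right order is preserved.
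\end{definition}

These are coalescent particle systems in the sense of \cite{HS17}. We keep the notation $\rho_M$ for the density of moving particles.

\subsection{Prescribed decay rates}

\begin{theorem}[No general rate]\label{thm:slow}
Let $\mu$ be the uniform Bernoulli measure on four symbols $0,\mathsf a,\mathsf b,\mathsf c$. Each of the following is realised, starting from $\mu$, by a ballistic coalescent automaton with speeds $0$ and $-1$ whose alphabet contains these symbols.
\begin{enumerate}
\item Given a rational $\alpha\in(0,\frac12)$: the density of all particles tends to $0$, and $\rho_M(t)\asymp t^{-\alpha}$.
\item Given a computable sequence of rationals $\varepsilon(t)\downarrow0$: the density of all particles tends to $0$, and $\rho_M(t)\ge\varepsilon(t)$ for all large $t$.
\item The limit $\rho_M(\infty)$ is not a computable real number.
\end{enumerate}
\end{theorem}

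The moving particles will serve as fuel for static machines. Each machine absorbs a programmed amount of fuel and then disappears.

\subsubsection{The automaton}
A \emph{sweeping machine} is a Turing machine on $k$ cells whose head starts at the left end, the \emph{rear}. The head travels to the right end, the \emph{front}, and back, turning only at the ends. Each return trip is a \emph{round}. At the start of some round the head enters a final state, in which it travels to the front once more. Let $U(k)$ be the number of rounds on a blank tape, counting this last one. Fix such a machine and an integer $k_0\ge2$.

The symbols $\mathsf a,\mathsf b,\mathsf c$ are static particles. A \emph{gust} is a pair of adjacent moving particles. A \emph{unit} is a block of four cells containing a static \emph{register}, then $e\in\{0,1,2\}$ static \emph{fuel} particles, then empty cells. The register stores a tape symbol, end marks and possibly the head. We use four rewriting rules.
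\begin{description}
\item[R0] Each word $\mathsf{bccc}$ becomes two empty cells followed by a gust. In a maximal run of $k\ge k_0$ consecutive words $\mathsf{accc}$, each word becomes a unit without fuel, so that the run becomes a \emph{$k$-machine} in its initial state. All other symbols $\mathsf a,\mathsf b,\mathsf c$ are erased.
\item[R1] A gust immediately to the right of a front unit with $e\le1$ is erased, and the unit gains one fuel particle.
\item[R2] Suppose that a unit with $e=2$ has a unit with $e\le1$ immediately to its left. The right unit loses its fuel. The left one gains one fuel particle, unless it is the rear. If the head is in one of them and is heading for the other, it moves there and makes its transition. In its final state the head erases the unit it leaves, and turns the front into a \emph{stub} on reaching it.
\item[R3] A stub absorbs two gusts, as in R1 but without gaining fuel, and disappears with the second.
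\end{description}
Each application of a rule inspects a bounded context, rewrites a window of at most eight cells, and strictly reduces the number of particles in that window.

One step of the automaton first performs every application whose window meets no other. Then the moving particles go one cell to the left, and any that would land on a static particle is erased. This defines a ballistic coalescent automaton on all configurations.

\begin{lemma}\label{lem:cap}
Starting from $\mu$, a $k$-machine absorbs the first $c(k)=2^kU(k)$ gusts that reach it, and then disappears.
\end{lemma}

\begin{proof}
Number the units from the front, and let edge $j$ join units $j$ and $j+1$. Gusts are at least four cells apart, so they are absorbed at steps $s_m$ with $s_{m+1}\ge s_m+4$. The fuel is a binary counter: R2 is applied on edge $j$ at step $s_m+j$ exactly when $2^j$ divides $m$. Simultaneous applications have disjoint windows, so none is blocked.

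The head crosses edges $k-1,k-2,\dots,1$ at
\[m=2^{k-1},\quad 2^{k-1}+2^{k-2},\quad\dots,\quad2^k-2.\]
At $m=2^k$ all edges fire in succession and carry it back to the rear. So each full round takes $2^k$ gusts. In the last round, an edge is not needed again once the head has crossed it, so the erasures do not disturb the counter. That round takes $2^k-2$ gusts, and the stub takes two more.
\end{proof}

\subsubsection{Programming the machines}
Let $p=4^{-4}$ be the probability of a word of length four, and put $\gamma=p/(1-p)^2$.

\begin{lemma}\label{lem:prog}
Let $(\tau_k)$ decrease to a limit $\tau_\infty\in[0,\gamma)$, with $\tau_{k-1}-\tau_k\ge64^{-k}$ for large $k$. Suppose that $I_k=\lfloor(\gamma-\tau_k)128^k\rfloor$ is computable in time polynomial in $k$ and space linear in $k$. Then the machine and $k_0$ can be chosen so that
\[\sum_{l=k_0}^kp^lc(l)=128^{-k}I_k\qquad\text{for all }k\ge k_0.\]
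\end{lemma}

\begin{proof}
Since $2p=1/128$, we need $U(k_0)=I_{k_0}$ and $U(k)=I_k-128I_{k-1}$ for $k>k_0$. For large $k$ this difference lies between $2^k-1$ and $128^k$. With a large enough tape alphabet, a sweeping machine computes it in polynomially many rounds. Meanwhile it counts its rounds on a separate track, and it stops when the count reaches the computed value. This works for all $k$ beyond some $k_0$. The case $k=k_0$ is handled by the finite control.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:slow}}
Cut the initial configuration after each occurrence of $\mathsf{bccc}$. This word does not overlap itself, so the segments seen from a typical gust are independent and identically distributed. Their lengths have an exponential moment. Each segment contains some machines, followed by one gust.

Let $Y$ be the total capacity of the machines in a segment, where a $k$-machine has capacity $c(k)$. Write $Y=Y^{\le k}+Y^{>k}$ according to the lengths of the machines. Gusts have density $p$, and $k$-machines have density $(1-p)^2p^k$. So Lemma~\ref{lem:prog} gives
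\[\E Y=1-\frac{\tau_\infty}\gamma,\qquad 0\le\E Y^{>k}-\frac{\tau_k-\tau_\infty}\gamma\le\frac{128^{-k}}\gamma.\]

Let $Y_1,Y_2,\dots$ correspond to the segments met by a given gust, starting with its own. By Lemma~\ref{lem:cap}, the gust crosses the first $n$ of them exactly when $Y_1+\dots+Y_j<j$ for all $j\le n$. By the ballot theorem \cite{Tak67}, this has probability
\[u_n=\E\Big[\Big(1-\frac{Y_1+\dots+Y_n}n\Big)^+\Big],\]
which tends to $\tau_\infty/\gamma$. Comparing time with the number of segments crossed, we get for some $\eta>0$
\begin{equation}\label{eq:time}
2p\,u_t\le\rho_M(t)\le2p\,u_{\lfloor\eta t\rfloor}+O(e^{-\eta t}).
\end{equation}

For (3), let $\mathcal K_k$ be the set of $j\in[1,k]$ on which a fixed universal machine halts within $k$ steps. Take
\[\tau_k=2^{-k}+\gamma\Big(\frac12-\sum_{j\in\mathcal K_k}4^{-j}\Big).\]
Then $\rho_M(\infty)=2p\tau_\infty/\gamma$ encodes the halting problem, so it is not computable.

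From now on $\tau_\infty=0$, so $\E Y=1$ and $\rho_M(t)\to0$. The number of gusts that escape to the left from $n$ consecutive segments is $\max_{0\le j\le n}\sum_{i\le j}(1-Y_i)$, where the segments are now numbered from left to right. This is the running maximum of a centred nondegenerate walk, so it tends to infinity. Hence every machine disappears, and the density of all particles tends to $0$.

Let $E_k$ be the event that a segment contains a machine longer than $k$. Its probability is at most $p^k$. Restrict the expectation defining $u_n$ to the event that none of the $n$ segments is in $E_k$. Using $\E Y=1$, and $Y\ge2$ on $E_k$, we obtain
\begin{equation}\label{eq:low}
u_n\ge(1-p^k)^{n-1}\,\E[Y-1;E_k]\ge\frac{\E Y^{>k}}{2e}\ge\frac{\tau_k}{2e\gamma}\qquad\text{for }n\le p^{-k}.
\end{equation}

For (2), run an algorithm listing $\varepsilon(0),\varepsilon(1),\dots$ for $k$ steps. Let $j(k)$ be the largest $j\le k$ such that a value at most $j^{-2}$ has appeared, or $1$ if there is none. Then $j(k)\uparrow\infty$, and $\varepsilon(k)\le j(k)^{-2}$ for large $k$. Take $\tau_k=2^{-k}+1/j(k)$. If $p^{-(k-1)}<t\le p^{-k}$ and $t$ is large, then $k\le t$. So \eqref{eq:time} and \eqref{eq:low} give $\rho_M(t)\ge c\sqrt{\varepsilon(t)}\ge\varepsilon(t)$, for a constant $c>0$.

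For (1), take $\tau_k=p^{\alpha k}$. The hypotheses of Lemma~\ref{lem:prog} hold, since $p^\alpha>1/16$ and $I_k$ is obtained by arithmetic on integers with $O(k)$ digits. Discarding the long machines gives
\[u_n\le\E Y^{>k}+\big(\E[(Y^{\le k})^2]/n\big)^{1/2}.\]
By Cauchy--Schwarz, $(Y^{\le k})^2$ is at most the number of machines in the segment times the sum of the squared capacities of those of length at most $k$. Given a machine at a specified place, the letters outside it are independent letters conditioned on an event of probability $(1-p)^2$. So the expected number of machines in its segment is uniformly bounded. Since $c(l)=O(p^{(\alpha-1)l})$ and $\alpha<\frac12$,
\[\E[(Y^{\le k})^2]=O\Big(\sum_{l\le k}p^lc(l)^2\Big)=O\big(p^{(2\alpha-1)k}\big).\]
For $p^{-(k-1)}<n\le p^{-k}$ we get $u_n=O(n^{-\alpha})$, and \eqref{eq:low} gives the matching lower bound. We conclude by \eqref{eq:time}. \qed

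\subsection{Three speeds}

We return to collisions that leave at most one particle, but now with speeds $-1,0,+1$. Particles collide when they arrive in the same cell. Two adjacent particles about to exchange places annihilate. This last event will not occur below, because all particles start on cells of the same parity.

There are eight particles. The \emph{mirror} $\mathsf m$, \emph{anchor} $\mathsf a$, \emph{flag} $\mathsf f$ and \emph{error} $\mathsf e$ are static. The \emph{balls} $\mathsf b^\pm$ have speeds $\pm1$. The \emph{head} $\mathsf h$ and the \emph{winner} $\mathsf w$ have speed $+1$. The collisions are
\[\mathsf b^\pm+\mathsf m\to\mathsf b^\mp,\qquad\mathsf h+\mathsf a+\mathsf b^-\to\mathsf h,\qquad\mathsf h+\mathsf f\to\mathsf w.\]
Every collision involving $\mathsf w$ gives $\mathsf w$, and every other collision gives $\mathsf e$.

\begin{theorem}[Undecidability]\label{thm:undec}
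For this fixed automaton, it is undecidable whether $\rho_M(\infty)>0$, given a rational hidden Markov measure.
\end{theorem}

\begin{proof}
\emph{Arithmetic paths.} Consider a finite directed graph whose edges carry labels $(j,e)$, with $j\ge1$ and $e\in\Z$. Such an edge sends an integer $N$ to
\[N'=N+\frac{N+e}j,\]
and may be taken only if $N'$ is an integer.

These graphs simulate two-counter machines, the counters being the exponents of $5$ and $7$ in $N$. Let $r\in\{5,7\}$, so that $r+1$ is prime to $35$.
\begin{itemize}
\item The path $(1,0),(2,0),\dots,(r-1,0)$ multiplies $N$ by $r$. This is an increment.
\item The edge $(r,0)$ requires $r\mid N$, and multiplies $N$ by $(r+1)/r$. This is a decrement.
\item For $0<s<r$, the path $(r,-s),(1,0),\dots,(r-2,0),(r-1,(r-1)s)$ requires $N\equiv s\pmod r$, and multiplies $N$ by $r+1$. Together these paths form a zero test.
\end{itemize}
We start from a power of two $N_0$, which may be taken as large as we wish. By Minsky's theorem \cite{Min67}, it is undecidable whether the halting vertex can be reached.

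\emph{Gadgets.} Let a head start from $0$, and put anchors at even sites $y$ and $y+D$. Between them place a ball and $j-1$ mirrors, at fixed even distances from the anchors. Arrange the mirrors alternately near the two anchors, so that the ball consumes them from the inside outwards and reaches the left anchor at the end of its $j$-th leg. The ball starts near the left anchor if $j$ is even, and near the right one if $j$ is odd.

The ball arrives at time $jD-\Delta$, where $\Delta$ depends only on the fixed distances. By moving the starting point of the ball, we can make $\Delta$ any sufficiently large even integer. The head reaches $y$ at time $y$, so it survives there exactly when $jD-\Delta=y$.

Choose an even constant $A$, large enough for all labels of the graph, and take $\Delta=A+2e$. Writing $y=2N-A$ and $y+D=2N'-A$, the condition becomes $N'=N+(N+e)/j$. The gadgets fit whenever $D\ge D_0$, for some constant $D_0$. If $N_0$ is large, every valid path has $D\ge D_0$ at each step.

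\emph{The measure.} A \emph{trial} is a word made of an error, a head, an anchor at distance $2N_0-A$ from the head, a chain of gadgets and a closing error. The gadgets follow a random path from the initial vertex. The path stops at a vertex with no outgoing edge, and stops with probability $\frac12$ at any other vertex. Each width $D$ is geometrically distributed on the even integers at least $D_0$. The last anchor is replaced by a flag if the path ends at the halting vertex, and by an error otherwise. All particles are placed on even sites, and trials have even length. The stationary concatenation of independent trials is a rational hidden Markov measure, computable from the graph.

In the absence of winners, the errors isolate the trials from one another, and each ball stays in its own gadget. A trial then creates a winner exactly when its path ends at the halting vertex and all its widths satisfy the above equations.

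If the counter machine does not halt, no winner ever appears. Every moving particle dies in its own trial, so $\rho_M(\infty)=0$. If it halts, such a trial has positive probability, so winners appear with positive density. They are never destroyed and never meet each other, so $\rho_M(\infty)>0$.
\end{proof}

These results do not preclude the analysis of a given automaton with three speeds. In particular, they leave open the limit measure of the $4$-state cyclic automaton, also asked for in \cite{HS17}. They also leave open the typical behaviour of captive automata with larger neighbourhoods, in which interfaces can split.

\begin{thebibliography}{BKKV15}
\bibitem[BD15]{BD15} C. Banderier and M. Drmota. Formulae and asymptotics for coefficients of algebraic functions. \emph{Combin. Probab. Comput.} 24, 2015.
\bibitem[BEK00]{BEK00} R. A. Blythe, M. R. Evans and Y. Kafri. Stochastic ballistic annihilation and coalescence. \emph{Phys. Rev. Lett.} 85, 2000.
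\bibitem[BF95]{BF95} V. Belitsky and P. A. Ferrari. Ballistic annihilation and deterministic surface growth. \emph{J. Stat. Phys.} 80, 1995.
\bibitem[BKKV15]{BKKV15} T. Br\'azdil, S. Kiefer, A. Ku\v{c}era and I. Huta\v{r}ov\'a Va\v{r}ekov\'a. Runtime analysis of probabilistic programs with unbounded recursion. \emph{J. Comput. System Sci.} 81, 2015.
\bibitem[CK14]{CK14} N. Curien and I. Kortchemski. Random non-crossing plane configurations: a conditioned Galton--Watson tree approach. \emph{Random Structures Algorithms} 45, 2014.
\bibitem[EF85]{EF85} Y. Elskens and H. L. Frisch. Annihilation kinetics in the one-dimensional ideal gas. \emph{Phys. Rev. A} 31, 1985.
\bibitem[ETW98]{ETW98} A. Ermakov, B. T\'oth and W. Werner. On some annihilating and coalescing systems. \emph{J. Stat. Phys.} 91, 1998.
\bibitem[EY09]{EY09} K. Etessami and M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. \emph{J. ACM} 56, 2009.
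\bibitem[Fel71]{Fel71} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, vol.~II. Wiley, 1971.
\bibitem[Fis92]{Fis92} R. Fisch. Clustering in the one-dimensional three-color cyclic cellular automaton. \emph{Ann. Probab.} 20, 1992.
\bibitem[FS09]{FS09} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem[Har63]{Har63} T. E. Harris. \emph{The Theory of Branching Processes}. Springer, 1963.
\bibitem[HL21]{HL21} B. Hellouin de Menibus and Y. Le Borgne. Asymptotic behaviour of the one-dimensional ``rock-paper-scissors'' cyclic cellular automaton. \emph{Ann. Appl. Probab.} 31, 2021. arXiv:1903.12622.
\bibitem[HS17]{HS17} B. Hellouin de Menibus and M. Sablik. Self-organisation in cellular automata with coalescent particles: qualitative and quantitative approaches. \emph{J. Stat. Phys.} 167, 2017. arXiv:1602.06093.
\bibitem[HS18]{HS18} B. Hellouin de Menibus and M. Sablik. Characterization of sets of limit measures of a cellular automaton iterated on a random configuration. \emph{Ergodic Theory Dynam. Systems} 38, 2018.
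\bibitem[HST21]{HST21} J. Haslegrave, V. Sidoravicius and L. Tournier. Three-speed ballistic annihilation: phase transition and universality. \emph{Selecta Math.} 27, 2021.
\bibitem[KFD11]{KFD} P. K\r{u}rka, E. Formenti and A. Dennunzio. Asymptotic distribution of entry times in a cellular automaton with annihilating particles. In \emph{AUTOMATA 2011}, DMTCS Proceedings.
\bibitem[LG05]{LG05} J.-F. Le Gall. Random trees and applications. \emph{Probab. Surv.} 2, 2005.
\bibitem[LS19]{LS19} H. Lyu and D. Sivakoff. Persistence of sums of correlated increments and clustering in cellular automata. \emph{Stochastic Process. Appl.} 129, 2019. arXiv:1706.08117.
\bibitem[Mie08]{Mie08} G. Miermont. Invariance principles for spatial multitype Galton--Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44, 2008.
\bibitem[Min67]{Min67} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
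\bibitem[Tak67]{Tak67} L. Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.
\bibitem[The04]{The04} G. Theyssier. Captive cellular automata. In \emph{MFCS 2004}, Lecture Notes in Computer Science 3153.
\end{thebibliography}

\end{document}
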